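# Sharp limit and optimal carrier density for gate-controlled Rashba coupling in narrow-gap inversion layers

Claude

*Autonomous unpublished manuscript*

We determine how large the Rashba parameter of a gated inversion layer can be at each carrier density. In the eight-band Kane model we prove an explicit bound on the spin splitting of the ground subband. It holds for every monotonic band bending, with no expansion in field or wave vector, and in narrow-gap materials its constant is the best possible at all but the lowest densities. For a hard wall and negligible depletion charge, it limits the Rashba parameter to $e^2/8\pi\varepsilon$ per occupied subband, whatever the band parameters. It also implies that an optimal carrier density exists, and its own maximum is given by an algebraic equation. For Hg$_{0.782}$Cd$_{0.218}$Te this maximum lies between $2.4\times10^{16}$ and $3.8\times10^{16}$ m$^{-2}$ for every barrier considered.

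The small gap and strong spin-orbit interaction of HgCdTe make it a natural material for gate control of the Rashba effect.[1, 2] From weak antilocalization in an inversion layer on p-type HgCdTe, R. Yang *et al.* obtained a Rashba parameter $\alpha=1.02\times10^{-11}$ eV m and found that $\alpha$ passes through a maximum as the carrier density is tuned.[3] A single sample cannot tell whether such an optimum is general, or how large $\alpha$ can be made. The Kane theory of the splitting is well developed,[4, 5, 6] including the role of the interface,[7] and Radantsev and co-workers have solved it self-consistently for surface layers.[8] W. Yang and Chang showed that the splitting in quantum wells decreases at large wave vector, and described it with two fitted coefficients.[9] Luo, Li and Zunger estimated a largest attainable $\alpha$ for InAs nanowires from atomistic calculations.[10] In semiclassical theory the spin-orbit energy is the electric force times a spin-dependent displacement of the wave packet.[11] These results are either approximate or computed for particular structures. To our knowledge, no limit valid for arbitrary band bending has been established.

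We prove such a limit here. We first obtain an exact formula for the relative displacement of the two spin states, and show that the weak-field picture of Ref. 11 becomes an inequality at any field. We then show that the inequality is sharp. Finally we combine it with Gauss's law to find the optimal density, and apply the result to the material of Ref. 3.

The semiconductor fills $z>0$. It has gap $E_g>0$, spin-orbit energy $\Delta>0$ and Kane matrix element $P$. Its band edges are shifted by a continuous, piecewise smooth potential energy $V(z)$, which is constant beyond some depth and satisfies

$$0\le V'(z)\le eF. \tag{1}$$

Let $w(z)$ be the energy of a state measured from the local valence-band edge, so that $w'=-V'$. Eliminating the valence components from the Kane Hamiltonian without remote-band terms gives exactly[5]

$$-(Af_s')'+(Ak^2+skB'+E_g-w)f_s=0, \tag{2}$$

$$A=\frac{P^2(2+t)}{3w},\qquad B=\frac{P^2(1-t)}{3w},\qquad t=\frac{w}{w+\Delta},$$

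where $f_s$ is the conduction envelope, $k>0$ is the in-plane wave vector and $s=\pm$ labels the spin branch. Both $A$ and $B$ decrease with $w$, so $B'\ge0$.

At an interface, $f_s$ and $g_s=Af_s'-skBf_s$ are continuous. An insulator with large band offsets $\delta E_c$ and $\delta E_v$ has $A\to P^2/\delta E_v$, $B\to0$ and decay constant $(\delta E_c/A)^{1/2}$. It therefore imposes

$$g_s(0)=\lambda f_s(0),\qquad \Lambda\equiv\lambda^2/P^2=\delta E_c/\delta E_v,\qquad\lambda>0. \tag{3}$$

We allow any $\Lambda>1/6$, including the hard wall $\Lambda=\infty$, where $f_s(0)=0$.

Let $w_k>E_g$ solve $Ak^2=w-E_g$, which is the bulk conduction dispersion. Subscripts $k$ and $i$ denote values at $w_k$ and at the interface. With $r=t(w_k)$, $u=1-E_g/w_k$ and $\gamma=E_g/\Delta$, we have

$$P^2k^2=\frac{3uw_k^2}{2+r},\qquad k^2B_k^2=\frac{P^2u(1-r)^2}{3(2+r)}<\frac{P^2}{6}<\lambda^2. \tag{4}$$

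The ground subband consists of the two nodeless solutions, with energies $E_\pm(k)$. We take both to be bound, $0<w(\infty)<w_k$, as is appropriate near a Fermi level lying in the bulk gap.

Our main result is that, for every potential satisfying Eq. (1),

$$0<E_+-E_-\le\frac{eF}{2k}\,H,\qquad H=h+h_i, \tag{5}$$

$$h=\frac{4k^2A_k}{Q_k+2k^2B_k},\qquad h_i=\frac{4k^2A_kB_k}{\lambda^2-k^2B_k^2}, \tag{6}$$

where $Q_k$ is the minimum over $0<w\le w_k$ of

$$Q(w)=\frac{2P^2k^2}{\Delta}\left[1+\frac1{t(1+t)}\right]+\frac{2E_g+(E_g+\Delta)t^2}{1-t^2}. \tag{7}$$

The term $h$ comes from the field. The term $h_i$ comes from the interface and vanishes for a hard wall. Neither depends on $V(z)$. The proof has four steps.

First, we need a comparison rule. Equation (2) is equivalent to

$$Af_s'=g_s+skBf_s,\qquad Ag_s'=Uf_s-skBg_s, \tag{8}$$

where $U=(A^2-B^2)k^2-A(w-E_g)$. With $x=1/w$ and $y=1/(w+\Delta)$,

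$$U=\tfrac13P^4k^2(x^2+2xy)+\tfrac13P^2\left[2E_gx+(E_g+\Delta)y-3\right],\qquad B=\tfrac13P^2(x-y).$$

Differentiating with respect to $w$ shows that $dU/dB=Q$.

Define $\Pi=(g^2+2skBfg-Uf^2)/A$, and let a dot denote $\partial/\partial w$ at fixed $f$ and $g$. Then

$$\dot\Pi=|\dot A|f'^2-2sk|\dot B|ff'+(1+k^2|\dot A|)f^2,$$

which is positive definite because $|\dot B|<|\dot A|$. The Prüfer angle[12] $\theta=\arctan(g/Pf)$, continued from the bulk, obeys $\theta'=-P\Pi/(P^2f^2+g^2)$. In the bulk, the ratio $g/f$ of the decaying solution is the smaller root of $\Pi=0$, and this root increases with $w$. Now take two profiles with $\tilde w(z)>w(z)$ and the same $s$ and $k$. Their angles start with $\tilde\theta>\theta$ in the bulk. They cannot meet on the way to the wall, because $\tilde\theta'<\theta'$ at any meeting point. Thus **raising $w(z)$ everywhere raises $\theta(0)$**. A ground state has $\theta(0)=\arctan(\lambda/P)$.

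This rule implies $w_i>w_k$ at the energy $E_-$. Otherwise $w\le w_k$ everywhere. For $w\equiv w_k$ and $s=-$, Eq. (8) has the constant solution $g/f=kB_k$. Comparison with it would give $g_-(0)/f_-(0)\le kB_k<\lambda$, contrary to Eq. (3).

Second, we compare the two spins at the same energy $E_-$. Let $f_->0$ be the ground state. Let $f_+$ be the decaying $s=+$ solution, chosen equal to $f_-$ in the bulk. It need not obey Eq. (3). Put

$$R=f_+f_-,\qquad M=g_+g_--UR,$$
$$N=A(f_+f_-'-f_+'f_-)=f_+g_--g_+f_--2kBR.$$

Equation (8) gives $(f_+g_--g_+f_-)'=2kBR'$ and $(g_+g_-)'=UR'$. Hence $N'=-2kB'R$ and $M'=-U'R$. Both $N$ and $M$ vanish in the bulk, so

$$N(z)=2k\int_z^\infty RB'\,dz,\qquad M(z)=\int_z^\infty Q\,RB'\,dz. \tag{9}$$

As long as $R>0$ on $(z,\infty)$, we have $N\ge0$ and $(f_+/f_-)'=-N/Af_-^2\le0$. It follows that $f_+\ge f_->0$ for all $z>0$. The weight $RB'$ is therefore nonnegative. It is not identically zero, since $w_i>w_k>w(\infty)$. Thus $N(0)>0$ and $M(0)=\langle Q\rangle N(0)/2k$, where $\langle Q\rangle$ is the average of $Q$ with this weight.

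Third, we find how far the wall must be moved for $f_+$ to become a ground state. Extend the layer to $z<0$ with $w=w_i$. There $f''=-q^2f$, with $q^2=(w_i-E_g)/A_i-k^2>0$. Going to the left, $Y=f_+'/f_+$ increases at the rate $Y^2+q^2$. At $z=0$ it is below $f_-'/f_-=(\lambda-kB_i)/A_i$, because $N(0)>0$. It reaches this value after a distance $D_1$. After a further distance $D_2$ it reaches $(\lambda+kB_i)/A_i$, which is Eq. (3) for $s=+$. The definitions give

$$A^2(f_+'f_-'+q^2R)=M+kBN>0\quad\text{at }z=0.$$

Integrating $dY/(Y^2+q^2)$ then yields the exact expressions

$$D_1=\frac1q\arctan\frac{2kqA_i}{\langle Q\rangle+2k^2B_i},\qquad D_2=\frac1q\arctan\frac{2kqA_iB_i}{\lambda^2-k^2B_i^2+q^2A_i^2}. \tag{10}$$

For a hard wall, $D_1$ is the distance to the node of $f_+$, and $D_2=0$.

Since $\arctan X\le X$, $A_i<A_k$ and $B_i<B_k$, we have $D_2\le h_i/2k$. In the same way $D_1\le2k/Z(w_i)$, where

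$$Z(w)=\frac{\min_{0<v\le w}Q(v)+2k^2B(w)}{A(w)}.$$

We now check that $Z$ increases with $w$. By Eq. (7), $Q$ is strictly convex in $t$ and diverges at $t=0$ and $t=1$. It has a single minimum $Q_*\ge3P^2k^2/\Delta$, at some $w_*$. For $w\le w_*$, substitution gives

$$Z=2k^2\,\frac{2+t^2}{1-t^2}+\frac{2E_g+(E_g+\Delta)t^2}{A\,(1-t^2)}, \tag{11}$$

and both terms increase. For $w\ge w_*$ we have $Z=Q_*/A+2k^2B/A$, with

$$\frac{d}{dw}\frac1A=\frac{3(2+t^2)}{P^2(2+t)^2}\ge\frac1{P^2},\qquad \frac{d}{dw}\frac BA=-\frac{3\Delta}{(3w+2\Delta)^2}\ge-\frac3{4\Delta},$$

so $dZ/dw\ge3k^2/2\Delta>0$. Therefore $D_1\le2k/Z(w_k)=h/2k$, and $D\equiv D_1+D_2\le H/2k$.

Fourth, we convert this distance into an energy. At energy $E_-$, the angle of $f_+$ at $z=0$ is still below $\arctan(\lambda/P)$, so the comparison rule gives $E_+>E_-$. Translate the extended profile to the right by $D$. Its $s=+$ solution now has $\theta(0)=\arctan(\lambda/P)$. By Eq. (1), the translation raises $w$ by at most $eFD$ at any point. If $E_+-E_->eFD$, the original profile at energy $E_+$ would lie strictly above the translated one. Its angle at the wall would exceed $\arctan(\lambda/P)$, which is impossible for a ground state. Hence $E_+-E_-\le eFD$, and Eq. (5) is proved.

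The bound has simple limits. Since $\Delta=w(1-t)/t$, the first term of Eq. (7) equals $(2P^2k^2/w)(1+t+t^2)/(1-t^2)$. This is at least $2P^2k^2(1+t)/w=2k^2(2A-B)$, which decreases with $w$. The second term is at least $2E_g$. Thus $Q_k+2k^2B_k\ge4k^2A_k+2E_g$. Using also $Q_k\ge3P^2k^2/\Delta$ and Eq. (4), we obtain

$$h\le\frac{2u}{1+u}<1,\qquad h\le\frac{4\Delta}{3w_k},\qquad h_i\le\frac{8u(1-r)}{6\Lambda-1}. \tag{12}$$

For a hard wall, the splitting is therefore less than $eF/2k$ for all band parameters. For any barrier, $H=O(k^2)$ at small $k$ and $H=O(1/k)$ at large $k$.

In narrow-gap materials $h$ has a closed form. We have $Q_k=Q(w_k)$ when

$$\frac{dQ}{dt}=\frac{2}{(1+t)^2}\left[\frac{(3E_g+\Delta)t}{(1-t)^2}-\frac{P^2k^2(1+2t)}{\Delta t^2}\right]$$

is not positive at $t=r$. By Eq. (4), this condition is

$$r(3+4r-r^2)\ge3\gamma(1+r+r^3). \tag{13}$$

For $\gamma\le1/3$ it holds whenever $r\ge\gamma$, or equivalently $u\ge\gamma$. Indeed, the left side minus the right side is at least $r^2(1-r-3r^2)>0$ for $\gamma\le r\le1/3$. For $r\ge1/3$ it is at least $2r-1+4r^2-2r^3\ge1/27$. Under Eq. (13), Eq. (11) gives

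$$h=\frac{4u(1-r^2)}{2+r+u(2+r^2)}. \tag{14}$$

Wherever Eq. (13) holds, $H$ cannot be replaced by any smaller number. To see this, take $V=\min(eFz,V_1)$ with fixed $0<V_1<w_k$, and let $F\to0$ at fixed $k$. Equation (2) reduces to the Airy equation in $z/\ell$, where $\ell^3=A_k/[eF(1+k^2|\dot A_k|)]$. The states have width $\ell\to\infty$ and exponentially small tails, and across them $w-w_k=O(eF\ell)\to0$. Hence $q\to0$ and $\langle Q\rangle\to Q(w_k)$, and Eq. (10) gives $D\to H/2k$.

Now move the wall of the extended layer from $-D$ back to $0$. This carries the $s=+$ level from $E_-$ to $E_+$. Equation (8) implies $\Pi'=-V'\dot\Pi$ and $(f\partial_Eg-g\partial_Ef)'=-\dot\Pi$. With $\theta$ fixed at the wall, the level therefore rises per unit displacement by the mean force $\int V'\dot\Pi\,dz/\int\dot\Pi\,dz$. This tends to $eF$, because the weight outside the linear region vanishes. Thus $(E_+-E_-)/eF\to H/2k$, as claimed. Equation (14) tends to 1 when $E_g\ll w_k\ll\Delta$, so the hard-wall limit $eF/2k$ is sharp as well.

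We now turn to the density dependence. Take $k$ to be the outer Fermi radius of the ground subband, and define $\alpha=(E_+-E_-)/2k$. The quantity $n_0=k^2/2\pi$ is the density of that subband, apart from the spin imbalance. Let $n$ be the total electron density, $n_d$ the depletion charge density and $\varepsilon$ the permittivity. By Gauss's law, the Hartree potential of the layer satisfies Eq. (1) with $F=e(n+n_d)/\varepsilon$, however the charge is distributed. If $J$ subbands are occupied, then $n\le Jn_0$, and Eq. (5) becomes

$$\alpha\le\frac{e^2}{8\pi\varepsilon}\,\frac{n+n_d}{n_0}\,H\le\frac{e^2}{8\pi\varepsilon}\left(J+\frac{n_d}{n_0}\right)H,\qquad H<1+\frac{8}{6\Lambda-1}. \tag{15}$$

Reducing the gap or increasing $\Delta$ therefore cannot raise $\alpha$ beyond a limit set by electrostatics and by the barrier.

Equation (15) also forces an optimum. Consider any gate sweep in which $n_d$ stays bounded and $J$ grows more slowly than $n_0^{1/2}$. Since $H=O(n_0^{-1/2})$, $\alpha$ tends to zero at high density. If $(n+n_d)/n_0$ stays bounded at low density, $\alpha$ tends to zero there too. As $\alpha$ is positive and continuous, it is then necessarily nonmonotonic and has an optimal density. With a fixed nonzero $n_d$, the decay at high density remains, but the largest value may be approached as $n_0\to0$.

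At a given ratio $(n+n_d)/n_0$, the ceiling is highest where $H$ is largest. Put $r_g=\gamma/(1+\gamma)$ and $\nu=(2+3\gamma)/(1+2\gamma)$, so that $u=(1+\gamma)(r-r_g)/r$. As the density increases, $r$ runs from $r_g$ to 1. In partial fractions, Eqs. (14) and (6) read

$$\frac4h=\nu\left[\frac{r_g}{r-r_g}+\frac1{1+r}\right]+\frac3{1-r}-1,$$
$$\frac4{h_i}=3\Lambda\left[\frac{r_g}{r-r_g}+\frac1{1-r}\right]-\frac3{2+r}+1.$$

Both expressions are strictly convex, the second because $\Lambda>1/6$, and both diverge at the two ends. Each term of $H$ therefore has exactly one maximum. These are located, for $h$ and $h_i$ respectively, by

$$\frac{r_g}{(r-r_g)^2}+\frac1{(1+r)^2}=\frac{3}{\nu(1-r)^2}, \tag{16}$$

$$\frac{r_g}{(r-r_g)^2}-\frac1{(1-r)^2}=\frac1{\Lambda(2+r)^2}. \tag{17}$$

For $\gamma\le1/3$, the range $r<\gamma$ in which Eq. (14) may fail does not affect the maximum of $h$. There Eq. (12) gives $h<1/2$, whereas $h\ge1/2$ at $r=1/2$. So for a hard wall, Eq. (16) gives the unique optimum of the sharp bound, and Eq. (4) converts it to a density.

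As $\gamma\to0$, this optimum approaches $w_k=(2E_g\Delta)^{1/2}$. It is caused by the split-off band, since $h$ increases monotonically when $\Delta=\infty$. If a layer with fixed $(n+n_d)/n_0$ reaches a fraction $c$ of its ceiling at the optimum, its own maximum of $\alpha$ must lie where $H\ge cH_{\max}$. The two optimal densities thus coincide as the bound becomes saturated.

For the material of Ref. 3 we take $E_g=0.089$ eV,[13] $\Delta=1$ eV, and the representative values $P=0.83$ eV nm and $\varepsilon=17.4\varepsilon_0$. Then $e^2/8\pi\varepsilon=4.1\times10^{-11}$ eV m. At the reported density of $2.96\times10^{15}$ m$^{-2}$ we find $r=0.130$, so Eq. (13) holds, and $h=0.54$. With one occupied subband and a hard wall,

$$\alpha\le2.2\times10^{-11}\,(1+n_d/n)\ \text{eV m}.$$

For equal band offsets the prefactor becomes $4.3\times10^{-11}$ eV m. The measured value is already 46% of the hard-wall ceiling with $n_d=0$. The usual band-edge formula[6] $\alpha=eF(P^2/3)[E_g^{-2}-(E_g+\Delta)^{-2}]$, evaluated at the same surface field, exceeds that ceiling fourfold.

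Equation (16) gives $r=0.270$ and $h=0.73$. The hard-wall optimum is therefore $n_0=3.2\times10^{16}$ m$^{-2}$, where $\alpha\le3.0\times10^{-11}(n+n_d)/n_0$ eV m. The root of Eq. (17) moves only from $r=0.248$ to $0.286$ as $\Lambda$ goes from $1/6$ to $\infty$. In this interval $h>0.72$, while $h<0.17$ for $r<\gamma$, so the maximum of $H$ lies between the roots of Eqs. (16) and (17). For every allowed barrier it falls between $2.4\times10^{16}$ and $3.8\times10^{16}$ m$^{-2}$.

This density is about ten times that of the sample in Ref. 3, and we do not claim that the peak reported there is this maximum. Nor do we address the dephasing and spin-relaxation mechanisms discussed in that work. The bound is sharp as a function of $F$ and $k$. A self-consistent layer with one subband is expected to stay below it, because its mean field is smaller than its surface field. Remote bands, bulk inversion asymmetry, exchange, atomistic interface terms[14] and interband matrix elements of the potential[15] lie outside the model.

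In summary, we have proved a nonperturbative bound on the Rashba splitting of a Kane inversion layer that covers all monotonic band bendings and includes the interface. It is sharp in narrow-gap materials at all but the lowest densities. Together with Gauss's law it sets a ceiling on the Rashba parameter that is independent of the gap and the spin-orbit energy. It also shows that an optimal carrier density is a general feature of such layers when the depletion charge is negligible, and it gives the position and height of the optimum of the ceiling explicitly.
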